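# Screening of frustration at the ferromagnetic transition line of the 3D ±J Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cubic-lattice ±J Ising model, with a fraction $w=1-p$ of antiferromagnetic bonds, near its ferromagnetic transition. Simulations indicate that frustration is irrelevant there, and that the transition is in the randomly-dilute Ising universality class. We prove a strong form of this irrelevance for small $w$. At the Ising critical point, summing over a cube of radius $R$ around a finite cluster of negative bonds gives a weight whose expansion in products of spins has no negative term, up to a relative error $\exp(-R^c)$. Hence, for every $K$ and on lattices of size up to $w^{-K}$, a local decimation maps the ±J model onto a sign-free model with short-range disorder, with errors below $w^K$. These sizes go far beyond the crossover length from pure to random behavior. On the same scales, correlations are bounded below by those of a diluted ferromagnet, and the transition is shifted by at most $w$ times a power of $\ln(1/w)$.

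## I. INTRODUCTION

The ±J Ising model is the simplest magnet that combines quenched disorder with frustration. Its Hamiltonian is

$$\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\,\sigma_x\sigma_y ,\qquad \sigma_x=\pm1. \tag{1}$$

We take a periodic simple cubic lattice of size $L$. The couplings are independent, equal to $+1$ with probability $p$ and to $-1$ with probability $w=1-p$. We write $\beta_c$ for the critical inverse temperature of the pure model.

The ferromagnetic transition line joins the Ising point $p=1$ to a multicritical point on the Nishimori line [1], at $p_N\approx0.767$. Disorder is relevant at the Ising point [2], with renormalization-group (RG) dimension $y_w\approx0.174$. For small $w$, random critical behavior is therefore expected beyond the length $w^{-1/y_w}\approx w^{-5.75}$.

Hukushima [3] proposed that this behavior is that of the randomly-dilute Ising (RDIs) class. The best evidence is due to Hasenbusch, Parisen Toldin, Pelissetto, and Vicari [4]. They found $\nu=0.682(3)$ and $\eta=0.036(2)$, against $\nu=0.683(2)$ and $\eta=0.036(1)$ for diluted ferromagnets [5]. They stressed that the identification requires frustration to be irrelevant. From the scaling corrections they inferred that frustration brings no new perturbation of RG dimension $y_f\gtrsim-1$. Later accounts give the same bound [6]. The evidence is numerical, and comes from $0.80\le p\le0.90$ and $L\le80$.

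Rigorous work is hampered by the failure of the Griffiths inequalities. Peierls arguments give ferromagnetic order at low temperature [7]. The random-cluster representation carries signs [8]. Recent universality theorems for weak bond disorder concern two dimensions and positive couplings [9]. The result closest to ours in mechanism is that of Hansen and Klausen [10]: for $\beta>\beta_c$, the high-temperature expansion of the pure model is insensitive to distant sources. Their proof uses the giant cluster and does not reach $\beta_c$. We know of no result that controls the sign of correlations of model (1) near its ferromagnetic transition at small $w$.

In this paper we prove that frustration is screened faster than any power of the length scale. At small $w$ it can thus be removed from model (1) to all orders in $w$, on lattices larger than any power of $1/w$. In this regime, which simulations cannot reach, a theorem with superpolynomial decay replaces the numerical bound on $y_f$. We do not compute exponents, and we do not treat $L\to\infty$ at fixed $w$.

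Section II states the results and the strategy. Section III proves the estimates that we need for the critical ferromagnet. Section IV applies them to the ±J model, and Sec. V contains our conclusions. Notations and quoted results are collected in App. A.

## II. STRATEGY OF THE DECIMATION ANALYSIS

We first need a notion of ferromagnetism that survives decimation. Any function of finitely many spins has an expansion

$$W=\sum_A\hat W(A)\,\sigma_A,\qquad \sigma_A=\prod_{x\in A}\sigma_x .$$

We call a positive function $W$ *sign-free* if $\hat W(A)\ge0$ for every $A$. The Boltzmann weight of a ferromagnet is sign-free. The property is preserved by products and by summing over spins. It is equivalent to the first Griffiths inequality, $\langle\sigma_A\rangle\ge0$ for all $A$. This is the sense in which frustration will be removed.

Let $\Lambda_R=[-R,R]^3\cap\mathbb Z^3$. For spins $\xi$ on its boundary $\partial\Lambda_R$, define the block weight

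$$W(\xi)=\sum_{\sigma:\ \sigma|_{\partial\Lambda_R}=\xi}\exp\Big(\beta\sum_{xy\in E(\Lambda_R)}J_{xy}\sigma_x\sigma_y\Big). \tag{2}$$

Let $W_0$ be the same weight with $J\equiv1$.

**Theorem 1 (screening).** *There are constants $b\in\mathbb N$ and $C_0$ with the following property. Let $n,k,r,R$ be positive integers such that*

$$\delta\equiv C_0^{\,n}k^2/r\le1,\qquad R\ge r^b,\qquad |\beta-\beta_c|\le R^{-3}.$$

*Suppose that $\Lambda_R$ contains at most $n$ negative bonds, all in $\Lambda_r$. Then there is a sign-free weight $W^+$ with*

$$(1-e^{-k})\,W\le W^+\le W. \tag{3}$$

*Moreover, if $W_0^+$ is the corresponding approximation of $W_0$, there is $\lambda>0$ such that, for all $A$,*

$$|\hat W^+(A)-\lambda\hat W_0^+(A)|\le\delta\,\lambda\hat W_0^+(A). \tag{4}$$

For a fixed cluster at $\beta_c$, take $r=\lfloor R^{1/b}\rfloor$ and $k=\lfloor r^{1/3}\rfloor$. The error in Eq. (3) is then at most $\exp(-R^c)$ for large $R$, while $\delta$ is a negative power of $R$. Simply replacing $W$ by a multiple of $W_0$ gives only a power-law error bound, which is useless when summed over the negative bonds of a large sample.

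**Theorem 2 (removal of frustration).** *There are constants $B$ and $w_0>0$ with the following property. For $w\le w_0$ and $n\ge1$, set*

$$\ell=\big\lceil(\ln(1/w))^{B^n}\big\rceil,\qquad \varepsilon=L^3w^{n/2}. \tag{5}$$

*Assume that $\ell\le w^{-1/8}$, $L\ge3\ell$, $\varepsilon<1$, and $|\beta-\beta_c|\le\ell^{-3}$. With probability at least $1-\varepsilon$, the negative bonds are covered by disjoint cubes $Q_i$ of radius at most $\ell$, such that the Gibbs law $\mu$ of the spins outside their interiors satisfies*

$$\mu\ge(1-\varepsilon)\,\mu^+,\qquad \mu^+\propto\exp\Big(\beta\sum_{xy\notin\cup_iE(Q_i)}\sigma_x\sigma_y\Big)\prod_iW_i^+ . \tag{6}$$

*Each $W_i^+$ is a sign-free weight on $\partial Q_i$ and satisfies Eq. (4) with $\delta\le1/\ln(1/w)$. The cubes and weights are determined by the couplings within distance $O(n\ell)$.*

Given $K$, take $n=\lceil8K\rceil$. Then $\varepsilon\le w^K$ for all $L\le w^{-K}$, and $\ell$ is a power of $\ln(1/w)$. One may also take $n\simeq c\ln\ln(1/w)$, which reaches sizes $L=w^{-c'\ln\ln(1/w)}$.

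Below, $\langle\cdot\rangle^{\rm Is}_\beta$ refers to the pure model on the same lattice. The *base point* of the bond $\{x,x+e_i\}$ is $x$.

**Corollary 3.** *Under the hypotheses of Theorem 2, the following statements hold.*

*(a) Consider a sample covered by the theorem, and let $\langle\cdot\rangle^{\rm dil}$ be the ferromagnet obtained by deleting the bonds of its cubes. For every set $A$ outside their interiors,*

$$\langle\sigma_A\rangle^{\rm dil}-2\varepsilon\le\langle\sigma_A\rangle\le\langle\sigma_A\rangle_\beta^{\rm Is}. \tag{7}$$

*(b) For the same samples, the partition functions with antiperiodic and periodic boundary conditions satisfy $Z_{\rm ap}\le Z_{\rm p}/(1-\varepsilon)$.*

*(c) For any set $A$, let $\mathcal N_A$ be the event that no negative bond has its base point within distance $\ell$ of $A$. It has probability at least $1-C|A|w\ell^3$, and*

$$\langle\sigma_A\rangle^{\rm Is}_{\beta-Cw\ell^3}-4\varepsilon\le\mathbb E\big[\langle\sigma_A\rangle\mid\mathcal N_A\big]\le\langle\sigma_A\rangle^{\rm Is}_{\beta}. \tag{8}$$

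Since $w\ell^3\ll\ell^{-3}$, part (c) shows that the temperature window of Theorem 2 contains the transition region at these sizes.

The proof has two steps. In the high-temperature expansion, a negative sign arises when a line joining two boundary sources passes through the negative bonds. We first show that one line does so with a polynomially small *relative* weight, uniformly in the surrounding system. This handles a limited number of sources. We then expand a thick shell in Fortuin–Kasteleyn (FK) clusters. The interior sees at most one source per cluster that crosses the shell, and the number of these clusters has an exponential tail.

## III. THE CRITICAL FERROMAGNET IN A CUBE

An *extension* of $\Lambda_s$ is a finite connected ferromagnet $D$ that contains $\Lambda_s$, with coupling $\beta$ on $E(\Lambda_s)$ and no further bonds at the sites of $\Lambda_{s-1}$. Sites of $\partial\Lambda_s$ may be identified with each other. We write $G(x,y)=\langle\sigma_x\sigma_y\rangle_D$. The exponent $\kappa\in(0,1]$ is that of Pei's one-arm bound [11], Eq. (A6).

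### A. Crossing probabilities

Let $\phi^1_{r,s}$ be the FK measure on the shell $E(\Lambda_s)\setminus E(\Lambda_r)$, with all of $\partial\Lambda_r\cup\partial\Lambda_s$ wired together. A *crossing* is an open path between the two boundaries. On the shell, $\phi^1_{r,s}$ dominates every FK measure whose couplings there are at most $\beta$.

**Lemma 4.** *Let $s\ge2r+4$ and $|\beta-\beta_c|\le s^{-3}$. Then*

$$\phi^1_{r,s}(\text{crossing})\le Cr^2s^{-\kappa}. \tag{9}$$

*For every extension $D$ of $\Lambda_s$ and every $S\subset\Lambda_r$,*

$$0\le\langle\sigma_S\rangle_D-\langle\sigma_S\rangle_{\Lambda_s}\le Cr^2s^{-\kappa}. \tag{10}$$

*Proof.* Replacing $\beta$ by $\beta_c$ changes FK probabilities by a bounded factor. Wiring the two boundaries separately lowers the crossing probability by at most a factor 2. That probability is then the correlation between the two contracted boundaries. Apply Eq. (A4), taking as the subgraph everything except the contracted inner boundary. By the Griffiths inequalities, the correlation is at most

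$$\beta_c\,|\partial\Lambda_{r+1}|\,\langle\sigma_0\rangle^+_{\Lambda_{s-r-2}}.$$

Equation (A6) gives Eq. (9).

For Eq. (10), condition on the FK clusters that meet $D\setminus\Lambda_{s-1}$. If there is no crossing, they avoid $S$. What remains is then the free FK measure on a subgraph of $\Lambda_s$, whose correlation is at most $\langle\sigma_S\rangle_{\Lambda_s}$. The lower bound is the Griffiths inequality. ∎

### B. Averages of the two-point function

The next lemma uses the switching principle for reflected currents of Ref. [12], see also Ref. [13]. We apply it locally, so that $D$ need not be symmetric.

**Lemma 5.** *Let $m$ be large, $s\ge m^2$, and let $D$ be an extension of $\Lambda_s$. For $u\notin\Lambda_{s-1}$ and $\|x\|_\infty\le m/2$,*

$$G(u,x)\le Cm^{-3}\sum_{z\in\Lambda_m}G(u,z). \tag{11}$$

*Proof.* Call *roots* the 18 vectors $\pm e_i$ and $\pm e_i\pm e_j$, and set $\alpha^\vee=2\alpha/|\alpha|^2$. Let $\mathcal R=-\mathcal R$ be a set of roots that spans $\mathbb R^3$. We claim that, for $y\in\Lambda_m$ and integers $1\le h\le m$,

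$$G(u,y)\le\sum_{\alpha\in\mathcal R}G(u,y+h\alpha^\vee). \tag{12}$$

Let $P_\alpha$ be the plane $\alpha\cdot(z-y)=h$. The reflection $\Theta$ in $P_\alpha$ preserves the lattice and sends $y$ to $y+h\alpha^\vee$. The polytope

$$\Pi=\{z:\ \alpha\cdot(z-y)\le h\ \text{ for all }\alpha\in\mathcal R\}$$

has diameter $O(m)$. Hence $\Pi$ and its reflections lie in $\Lambda_{s-1}$.

A current with sources $\{u,y\}$ contains a path from $y$ to $u$. A lattice step changes $\alpha\cdot z$ by at most one, so this path reaches some $P_\alpha$ before leaving $\Pi$.

Fix $\alpha$. Let $E_-$ be the set of bonds of $\Pi$ that do not lie in $P_\alpha$, and let $E_+=\Theta E_-$. These sets are disjoint and carry equal couplings. Fix the current outside $E_-\cup E_+$. Also fix the folded current $\mathbf f_e=\mathbf m_e+\mathbf m_{\Theta e}$, for $e\in E_-$.

The weight of $\mathbf m$ is then proportional to $\prod_e\binom{\mathbf f_e}{\mathbf m_e}$. This counts the ways of marking the edges of the multigraph $\mathbf f$ with $-$ or $+$. If $\mathbf f$ connects $y$ to $P_\alpha$, choose such a path as a function of $\mathbf f$, and reverse the marks along it. This is an involution. It changes the parity at $y$ and $\Theta y$ only, since the two changes at the endpoint on $P_\alpha$ cancel.

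The currents for which $\mathbf f$ connects $y$ to $P_\alpha$ therefore contribute at most $G(u,\Theta y)$ to $G(u,y)$. Summing over $\alpha$ proves Eq. (12).

Now apply Eq. (12) three times, starting from $x$ and averaging each time over $1\le h\le q\equiv\lfloor m/12\rfloor$. At each step, take for $\mathcal R$ the roots outside the span of those already used. They span $\mathbb R^3$, because the roots lie on nine lines and a plane contains at most four of them. We obtain

$$G(u,x)\le q^{-3}\sum_{\alpha_1,\alpha_2,\alpha_3}\ \sum_{h_1,h_2,h_3=1}^{q}G\Big(u,\,x+\sum_ih_i\alpha_i^\vee\Big),$$

where the three roots are linearly independent. For each of the at most $18^3$ triples, the points in the inner sum are distinct and lie in $\Lambda_m$. ∎

The opposite bound follows from the second-moment method for double currents [14].

**Lemma 6.** *In a finite connected ferromagnet, let $U$ be a set of sites, and put*

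$$X=\max_{z\in U}\sum_{z'\in U}G(z,z'),\qquad \gamma=\min_{z,z'\in U}G(z,z'),\qquad \Sigma_u=\sum_{z\in U}G(u,z).$$

*For distinct $u,v\notin U$,*

$$\Sigma_u\Sigma_v\le\frac{4X^2}{\gamma}\,G(u,v). \tag{13}$$

*Proof.* Take distinct sites $u,v$, for the moment arbitrary. Let $\mathcal C$ be the cluster of $u$ in the double current with sources $\{u,v\}$ and $\emptyset$, and set

$$Y=\sum_{z\in U}\frac{\mathbf 1[z\in\mathcal C]}{G(z,v)}.$$

By Eqs. (A1) and (A2),

$$\mathbf E\,Y=\frac{\Sigma_u}{G(u,v)},\qquad \mathbf E\,Y^2\le\frac{2}{G(u,v)}\sum_{z,z'\in U}\frac{G(u,z)G(z,z')}{G(z,v)}.$$

The inequality $(\mathbf EY)^2\le\mathbf EY^2$ gives

$$\Sigma_u\,\min_{z\in U}G(z,v)\le2X\,G(u,v). \tag{14}$$

Applied to the pair $(v,z)$ with $z\in U$, this gives $G(v,z)\ge\gamma\Sigma_v/(2X)$. Inserting this bound in Eq. (14) proves Eq. (13). ∎

### C. A line rarely visits the center

The following estimate is an Ising analogue of the 3G inequality of potential theory [15]. Set $a=\lceil13/\kappa\rceil$.

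**Proposition 7.** *Let $r$ be large, $s=r^a$, and $|\beta-\beta_c|\le s^{-3}$. For every extension $D$ of $\Lambda_s$, distinct $u,v\notin\Lambda_{s-1}$, and $x,y\in\Lambda_r$,*

$$G(u,x)\,G(y,v)\le\frac Cr\,G(u,v). \tag{15}$$

*Proof.* Replacing $\beta$ by $\beta_c$ on $E(\Lambda_s)$ changes each factor by a bounded ratio, so we take $\beta=\beta_c$. Let $G_\infty$ be the critical two-point function of $\mathbb Z^3$. Put $g(m)=G_\infty(0,me_1)$ and $\chi(m)=\sum_{z\in\Lambda_m}G_\infty(0,z)$. By Eq. (A5), $cm\le\chi(m)\le Cm^2$.

We first choose a scale. If $\chi(12m)\le\frac54\chi(6m)$ for $m=2r,4r,\dots,2^jr$, then $c\,2^jr\le C(5/4)^jr^2$. This forces $2^j\le(Cr)^{3/2}$. Hence the opposite inequality holds for some $m\in[2r,r^3]$. For that $m$,

$$\chi(6m)\le4\,[\chi(12m)-\chi(6m)]\le Cm^3g(6m). \tag{16}$$

Take $U=\Lambda_m$. On $U\times U$ we have $G_\infty\ge g(6m)\ge cr^{-6}$. Equation (10), applied to $D$ and to arbitrarily large cubes, gives

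$$|G-G_\infty|\le Cm^2s^{-\kappa}\le Cr^{-7}.$$

Thus $G_\infty/2\le G\le2G_\infty$ on $U\times U$. It follows that $\gamma\ge g(6m)/2$ and, by Eq. (16), that $X\le Cm^3g(6m)$.

Lemmas 5 and 6 now give

$$G(u,x)G(y,v)\le Cm^{-6}\Sigma_u\Sigma_v\le Cg(6m)\,G(u,v).$$

Finally, $g(6m)\le C/r$ by Eq. (A5). ∎

## IV. SCREENING ANALYSIS

### A. A limited number of sources

Let $N\subset E(\Lambda_r)$ be a set of at most $n$ bonds. Reversing their signs multiplies the Boltzmann weight by

$$F=\exp\Big(-2\beta\sum_{xy\in N}\sigma_x\sigma_y\Big).$$

Put $s=r^a$ and $\lambda=\langle F\rangle_{\Lambda_s}\ge e^{-2\beta n}$.

**Proposition 8.** *There is $C_0$ such that the following holds whenever $\delta=C_0^{\,n}k^2/r\le1$ and $|\beta-\beta_c|\le s^{-3}$. For every extension $D$ of $\Lambda_s$ and every set $A$ of at most $k$ sites outside $\Lambda_{s-1}$,*

$$|\langle\sigma_AF\rangle_D-\lambda\langle\sigma_A\rangle_D|\le\delta\,\lambda\langle\sigma_A\rangle_D. \tag{17}$$

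*Proof.* We may assume that $|A|$ is even, since otherwise both sides vanish.

Let $D'$ be obtained by raising the couplings on $N$ to arbitrary values in $[\beta,2\beta]$. In the FK representation, its two-point function $G'$ satisfies $G\le G'\le C^nG$. Hence Eq. (15) holds for $G'$, with $C^n$ in place of $C$.

For $xy\in N$, two applications of Eq. (A3) give

$$\langle\sigma_A\sigma_x\sigma_y\rangle_{D'}-\langle\sigma_A\rangle_{D'}\,G'(x,y)\le\sum_{u\ne v\in A}G'(u,x)\,G'(y,v)\,\langle\sigma_{A\setminus\{u,v\}}\rangle_{D'}.$$

By the Griffiths inequality, the last factor is at most $\langle\sigma_A\rangle_{D'}/G'(u,v)$. The derivative with respect to the coupling $K_{xy}$ therefore satisfies

$$0\le\frac{\partial}{\partial K_{xy}}\ln\langle\sigma_A\rangle_{D'}\le C^nk^2/r .$$

For $M\subset N$, let $D_M$ have coupling $2\beta$ on $M$. Integrating, and taking $C_0$ large, we find

$$0\le\langle\sigma_A\rangle_{D_M}-\langle\sigma_A\rangle_D\le C^nk^2r^{-1}\langle\sigma_A\rangle_D. \tag{18}$$

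We now pass to negative couplings. For $\sigma=\pm1$,

$$e^{-2\beta\sigma}=\frac{\sinh3\beta-e^{\beta\sigma}\sinh2\beta}{\sinh\beta}.$$

Hence $F=\sum_{M\subset N}c_MF_M$, where $F_M=\exp(\beta\sum_{xy\in M}\sigma_x\sigma_y)$ and $\sum_M|c_M|\le C^n$. Consequently

$$\langle\sigma_AF\rangle_D-\langle F\rangle_D\langle\sigma_A\rangle_D=\sum_Mc_M\langle F_M\rangle_D\,\big[\langle\sigma_A\rangle_{D_M}-\langle\sigma_A\rangle_D\big].$$

By Eq. (18), this is at most $C^nk^2r^{-1}\langle\sigma_A\rangle_D$ in modulus.

Expanding $F$ in products of spins and using Eq. (10) gives $|\langle F\rangle_D-\lambda|\le C^n/r$. Since $\lambda\ge e^{-2\beta n}$, Eq. (17) follows for $C_0$ large. ∎

### B. One cluster of negative bonds

*Proof of Theorem 1.* Put $s=r^a$ and $b=\lceil(2a+1)/\kappa\rceil$. For $C_0$ large, Eq. (9) gives

$$\phi^1_{s,R}(\text{crossing})\le e^{-1}. \tag{19}$$

On each bond of the shell $E(\Lambda_R)\setminus E(\Lambda_s)$, write

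$$e^{\beta\sigma_x\sigma_y}=e^{-\beta}\big(1+\tau\,\mathbf 1[\sigma_x=\sigma_y]\big),\qquad \tau=e^{2\beta}-1.$$

This gives $W=\sum_\omega W_\omega$, where $\omega$ is a set of shell bonds and $W_\omega\ge0$. Define $W^+$ by keeping only those $\omega$ that have at most $k$ clusters meeting both $\partial\Lambda_s$ and $\partial\Lambda_R$. Define $W_{0,\omega}$ and $W_0^+$ in the same way. The use of crossing clusters to isolate distant sources follows Ref. [10], where a single crossing cluster suffices.

*Signs.* Fix a retained $\omega$ and a set $A\subset\partial\Lambda_R$. To compute $\hat W_\omega(A)$, we multiply by $\sigma_A$ and sum over all spins, which are constant on the clusters of $\omega$. If a cluster avoids $\partial\Lambda_s$ and contains an odd number of points of $A$, both $\hat W_\omega(A)$ and $\hat W_{0,\omega}(A)$ vanish. Otherwise

$$\hat W_\omega(A)=z_\omega\langle\sigma_{A'}F\rangle_D,\qquad \hat W_{0,\omega}(A)=z_\omega\langle\sigma_{A'}\rangle_D,\qquad z_\omega>0 .$$

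Here $D$ is $\Lambda_s$ with the boundary sites of each cluster identified. The set $A'$ consists of the identified sites whose cluster contains an odd number of points of $A$. These clusters cross the shell, so $|A'|\le k$.

Apply Proposition 8 and sum over $\omega$. This proves Eq. (4). Since $\delta\le1$ and $\hat W_0^+\ge0$, it also gives $\hat W^+\ge0$.

*Error.* Fix $\xi$, and regard $W_\omega(\xi)/W(\xi)$ as a probability distribution for $\omega$. Condition also on the spins of $\Lambda_s$. The negative bonds then play no role. The law of $\omega$ is $\phi^1_{s,R}$, conditioned on the decreasing event that no cluster joins boundary sites of opposite spin.

Reveal the clusters of the sites of $\partial\Lambda_s$ one at a time. After each cluster is completed, the unrevealed bonds have the wired law on a smaller graph, again conditioned on a decreasing event. By the FKG inequality this law is dominated by $\phi^1_{s,R}$. Hence, by Eq. (19), the conditional probability of a further crossing cluster is always at most $e^{-1}$.

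The probability of more than $k$ crossing clusters is thus at most $e^{-k}$. This is Eq. (3). ∎

### C. The random model

*Proof of Theorem 2.* Set $k=\lceil n\ln(1/w)\rceil$, and define the scales

$$r_1=\lceil C_0^{\,n}k^3\rceil,\qquad R_j=r_j^{\,b},\qquad r_{j+1}=3R_j .$$

For $w_0$ small, $r_1\le(\ln(1/w))^{5n}$ and $r_{j+1}\le r_j^{\,b+1}$. With $B=5(b+1)^2$ we obtain $\ell\ge r_{n+2}\ge3R_n^{\,b}$.

Link two negative bonds if their base points are within distance $\ell$. In a graph of maximal degree $\Delta$, at most $(e\Delta)^n$ connected sets of size $n+1$ contain a given vertex. The probability that some linked component has more than $n$ bonds is therefore at most

$$3L^3w\,(Cw\ell^3)^n\le L^3w^{n/2}=\varepsilon,$$

where we used $\ell\le w^{-1/8}$. Suppose from now on that there is no such component.

Within each component we form groups of negative bonds. A group of $j$ bonds has a center $x$, lies in $x+\Lambda_{r_j}$, and is assigned the cube $x+\Lambda_{R_j}$. Initially each bond is a group, centered at its base point.

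If the cubes of two groups of sizes $j\ge j'$ meet, merge the groups and keep the center of the first. All their bonds are within distance $3R_j\le r_{j+j'}$ of that center, so the rule is preserved. Make all choices by a fixed rule that depends only on the component.

The process ends with disjoint cubes of radius at most $R_n$. Cubes from different components are also disjoint, because $\ell>2R_n$.

Theorem 1 applies to each cube, with $\delta\le1/k$. Summing over the interior spins and replacing each $W_i$ by $W_i^+$ multiplies the weight by a factor between $1-L^3e^{-k}\ge1-\varepsilon$ and $1$. Equation (6) follows. ∎

*Proof of Corollary 3(a) and (b).* The product $\mathcal W=\prod_iW_i^+$ is sign-free. The second Griffiths inequality for the diluted ferromagnet therefore gives

$$\mu^+(\sigma_A)=\frac{\langle\sigma_A\mathcal W\rangle^{\rm dil}}{\langle\mathcal W\rangle^{\rm dil}}\ge\langle\sigma_A\rangle^{\rm dil}.$$

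By Eq. (6), $|\mu(\sigma_A)-\mu^+(\sigma_A)|\le2\varepsilon$. The upper bound in Eq. (7) is Ginibre's inequality.

For (b), antiperiodic conditions reverse the bonds across a plane. In each cube cut by this plane, flip the spins on one side. All the reversed bonds then lie outside $\cup_iE(Q_i)$.

Expand the partition functions $Z^+$ of the model with weights $W_i^+$ in products of spins. All terms of $Z_{\rm p}^+$ are nonnegative, and the reversal only changes some of their signs. Hence

$$(1-\varepsilon)Z_{\rm ap}\le Z^+_{\rm ap}\le Z_{\rm p}^+\le Z_{\rm p}. \qquad ∎$$

### D. The critical temperature

To prove Corollary 3(c), we trade dilution for a change of temperature, in the spirit of Ref. [16]. The cost has to be polynomial in the size of the holes.

*Proof of Corollary 3(c).* The upper bound is again Ginibre's inequality, and the bound on the probability of $\mathcal N_A$ is a union bound.

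Put $\rho=R_n$. Around every base point $x$ of a negative bond, delete the bonds of $x+\Lambda_\rho$. These holes contain the cubes $Q_i$. Given $\mathcal N_A$, each site farther than $\ell$ from $A$ is the center of a hole independently, with probability $1-p^3$.

Conditioning on $\mathcal N_A$ does not increase the probability of a component with more than $n$ bonds. By part (a),

$$\mathbb E[\langle\sigma_A\rangle\mid\mathcal N_A]\ge\mathbb E[\langle\sigma_A\rangle^{\rm holes}\mid\mathcal N_A]-4\varepsilon. \tag{20}$$

Fix a site $x$ farther than $\ell$ from $A$, and any ferromagnet on the lattice with couplings at most $\beta$. Let $f(\theta)$ be its correlation $\langle\sigma_A\rangle$ after the FK weights on $E(x+\Lambda_\ell)$ are multiplied by $e^{-\theta}$, where $\theta\ge0$. Let $f_h$ be its correlation at $\theta=0$ with the hole at $x$.

Let $\mathcal E$ be the event that $x+\Lambda_\rho$ is connected to $x+\partial\Lambda_\ell$. Since $\ell\ge\rho^b$, Eq. (9) gives $\phi(\mathcal E)\le1/2$. On $\mathcal E^c$, the clusters meeting $x+\Lambda_\rho$ avoid $A$. Conditioning on them shows that $\phi(\mathcal F_A\mid\mathcal E^c)\le f_h$.

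The function $\sum_{e\in E(x+\Lambda_\ell)}\omega_e-\mathbf 1_{\mathcal E}$ is increasing. By the FKG inequality,

$$-f'(\theta)=\sum_{e\in E(x+\Lambda_\ell)}{\rm Cov}(\mathbf 1_{\mathcal F_A},\omega_e)\ge{\rm Cov}(\mathbf 1_{\mathcal F_A},\mathbf 1_{\mathcal E})\ge\tfrac12\,[f(\theta)-f_h].$$

Integrating up to $\theta=-6\ln p\le12w$, we obtain

$$f(\theta)\le p^3f(0)+(1-p^3)f_h .$$

Thus replacing the random hole at $x$ by this deterministic weakening can only lower the averaged correlation.

Make this replacement at each site in turn, conditioning on the holes that remain. Every bond is weakened at most $(2\ell+1)^3$ times, so its final coupling is at least $\beta-Cw\ell^3$. The Griffiths inequality and Eq. (20) give Eq. (8). ∎

## V. CONCLUSIONS

We have shown that frustration is screened near the ferromagnetic transition of the 3D ±J Ising model at small $w$. At $\beta_c$, the weight of a block of radius $R$ around a finite cluster of negative bonds is sign-free up to an error $\exp(-R^c)$. On lattices of size up to any power of $1/w$, and to all orders in $w$, the decimated model is a sign-free Ising system with short-range disorder that respects the spin-flip symmetry. On these scales the transition is shifted by at most $w(\ln(1/w))^C$, in agreement with the linear law found in Ref. [4].

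These results have a simple RG reading, which is an interpretation and not part of the proof. A perturbation of finite dimension $y_f$, with amplitude $w^j$, would produce effects of order $w^jL^{y_f}$. For $L=w^{-K}$ this is a fixed power of $w$. Theorem 2 shows that every effect of this size is already reproduced by the sign-free model. Since $K$ is arbitrary, this includes sizes at which the crossover variable $wL^{y_w}$ is large and RDIs behavior is expected. In this sense frustration contributes no perturbation of any finite dimension, whereas Ref. [4] excluded $y_f\gtrsim-1$.

We have not proved the full universality statement. The threshold $w_0$ is not explicit and is far below the simulated values. The limit $L\to\infty$ at fixed $w$ would require screening of arbitrarily large clusters of negative bonds. Finally, that all weakly disordered sign-free magnets share the RDIs exponents remains an RG hypothesis, as it is for diluted ferromagnets themselves.

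## APPENDIX A: NOTATIONS AND KNOWN RESULTS

Distances are taken in the maximum norm. We write $\partial\Lambda_r=\Lambda_r\setminus\Lambda_{r-1}$, and $E(\Lambda)$ for the bonds with both ends in $\Lambda$. The average $\langle\cdot\rangle_{\Lambda}$ is that of the pure model with free boundary conditions. The constants $c,C>0$ are absolute and may change from line to line. A ferromagnet is a finite graph with weight $\exp(\sum K_{xy}\sigma_x\sigma_y)$, where $K_{xy}\ge0$.

*Griffiths and Ginibre inequalities* [17]. In a ferromagnet, $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle\ge0$, so correlations increase with the couplings. For couplings of any sign, $|\langle\sigma_A\rangle_K|\le\langle\sigma_A\rangle_{|K|}$.

*FK representation* [18]. The measure $\phi$ gives a bond set $\omega$ the weight $2^{\#\text{clusters}}\prod_{e\in\omega}\tau_e$, with $\tau_e=e^{2K_e}-1$. One has $\langle\sigma_A\rangle=\phi(\mathcal F_A)$, where $\mathcal F_A$ is the increasing event that each cluster contains an even number of points of $A$. The measure satisfies the FKG inequality, and increases with the $\tau_e$ and with wiring. Changing the weights by a total amount $t=\sum_e|\Delta\ln\tau_e|$ changes every probability by a factor of at most $e^t$.

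*Random currents* [19]. A current $\mathbf m$ assigns a nonnegative integer to each bond and has weight $\prod_eK_e^{\mathbf m_e}/\mathbf m_e!$. Its sources are the sites of odd degree. The correlation $\langle\sigma_A\rangle$ is the total weight of the currents with sources $A$, divided by that of the currents without sources.

Let $\mathcal C$ be the cluster of $u$ in the sum of two independent currents with sources $\{u,v\}$ and $\emptyset$. The switching lemma gives

$$\mathbf P(z\in\mathcal C)=\frac{G(u,z)G(z,v)}{G(u,v)}. \tag{A1}$$

Proposition A.3 of Ref. [14] states that

$$\mathbf P(z,z'\in\mathcal C)\le\frac{G(u,z)G(z,z')G(z',v)+G(u,z')G(z',z)G(z,v)}{G(u,v)}. \tag{A2}$$

Its proof works on any finite graph, as we recall. By switching, the left side of Eq. (A2) is the right side of Eq. (A1) times the probability that $z'$ is connected to $z$ when the sources are $\{u,z\}$ and $\{z,v\}$. Condition on the cluster $S$ of $z'$. That probability then equals the sourceless average of $1-\zeta_u\zeta_v$, where $\zeta_u=G_{S^c}(u,z)/G(u,z)\in[0,1]$, and $\zeta_u=0$ if $S$ contains $u$ or $z$. Now use $1-\zeta_u\zeta_v\le(1-\zeta_u)+(1-\zeta_v)$, and evaluate the average of each term by Eq. (A1).

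*Gaussian inequality* [20]. In a ferromagnet, for a set $T$ of odd size,

$$\langle\sigma_x\sigma_T\rangle\le\sum_{u\in T}G(x,u)\,\langle\sigma_{T\setminus\{u\}}\rangle. \tag{A3}$$

*Simon–Lieb inequality* [21]. In a ferromagnet, for $u\in S$ and $v\notin S$,

$$G(u,v)\le\sum_{x\in S,\ y\notin S}\langle\sigma_u\sigma_x\rangle_S\,K_{xy}\,G(y,v). \tag{A4}$$

*Critical two-point function* [21,22]. On $\mathbb Z^3$ at $\beta_c$, the function $g(m)=G_\infty(0,me_1)$ is nonincreasing, and

$$g(\|x\|_1)\le G_\infty(0,x)\le g(\|x\|_\infty),\qquad cm^{-2}\le g(m)\le Cm^{-1}. \tag{A5}$$

*One-arm bound* (Ref. [11], Theorem 1.2). There is $\kappa>0$, which we may take at most 1, such that at $\beta_c$ and with plus boundary conditions

$$\langle\sigma_0\rangle^+_{\Lambda_m}\le Cm^{-\kappa}. \tag{A6}$$
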